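# A first order transition between two critical phases of a nonlinear XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Messager and Nachtergaele introduced a planar XY model that has a first order transition and, at sufficiently low temperature, power law correlations. We prove that the first order transition takes place *inside* the Kosterlitz–Thouless phase, and that the critical exponent jumps there. All the coexisting phases that we construct, including the bond-disordered one, have power law correlations. If the wells of the potential have width $p^{-1/2}$, the exponent falls at the transition from order $1/\log p$ to at most a negative power of $p$. For a strong enough diagonal coupling it falls by a factor of order $p$.

## I. Introduction and main result

At low temperature the two dimensional rotator model is critical: its spin correlation decays like a power of the distance [2]. Rotator models with a narrow potential well can also have a first order transition. This was observed by Domany, Schick and Swendsen [3] and proved by van Enter and Shlosman [4].

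Messager and Nachtergaele [1] combined the two phenomena in the square lattice model

$$
-H=2J\sum_{[i,j]}\Big[\cos\frac m2(\varphi_i-\varphi_j)\Big]^{2p}+K\sum_{[[i,l]]}\cos(\varphi_i-\varphi_l). \tag{1}
$$

The first sum runs over nearest neighbor bonds and the second over diagonals. This is their Hamiltonian with $n=2$, with the sign that favors aligned spins. Their theorem is printed for $m=1$, while its ferromagnetic and antiferromagnetic phases belong to $m=2$. We treat every integer $m\ge1$.

For large $p$, their theorem states that two bond-ordered phases coexist with a disordered phase at some $\beta_t$. It also gives power law bounds at sufficiently low temperature, which they interpret as a further transition below the first order one. Their lower bound uses only the diagonal couplings, so it cannot distinguish between the coexisting phases.

The closest later results are the following. Biskup and Kotecký [5] proved the coexistence of two stiffnesses in a gradient model, which has no vortices. Park and Wu [6] found the exact asymptotics of the low temperature Villain model. Dario, van Engelenburg and Garban [7] obtained power laws for independent disorder and for mixtures of Villain weights at low enough temperature. To our knowledge, the coexistence of two Kosterlitz–Thouless phases with different exponents has not been proved in any model.

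Put $V(t)=\cos^{2p}(t/2)$ and $V_{ij}=V(m(\varphi_i-\varphi_j))$. The Fourier coefficients of $V$ are nonnegative. By Ginibre's inequality [8], the expectation of each $\cos(\sum a_i\varphi_i)$, $a_i\in\mathbb Z$, therefore increases with $\beta J$ and with $\beta K$.

Using Helly's theorem, fix a sequence of tori, with sides $L$ that are powers of 2, along which the Gibbs states converge for every $\beta$. Call the limits $\langle\cdot\rangle_\beta$. Their limits as $\beta\uparrow\beta_t$ and $\beta\downarrow\beta_t$ are Gibbs states at $\beta_t$, denoted by $\langle\cdot\rangle^-$ and $\langle\cdot\rangle^+$.

Let $A$ and $B$ be the even and odd sublattices, and let $G(x)=\langle\cos(\varphi_0-\varphi_x)\rangle$ for $x\in A$. A bound on the *exponent* $\eta$ means a bound on all limit points of $-\log G(x)/\log|x|$ as $|x|\to\infty$.

**Theorem.** *Fix $m\ge1$ and $J,K>0$. There are constants $c,C,\beta_0>0$ depending on $m,J,K$, and $\theta>0$ depending only on $m$, with the following property. For every large $p$ there is*

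$$\beta_t=\frac{\log p}{8J}+O(\log\log p)$$

*such that I and II hold.*

*I) The transition at $\beta_t$ is of first order.*

*a) For $\beta<\beta_t$, and in $\langle\cdot\rangle^-$, we have $\langle V_{ij}\rangle\le C/\log p$.*

*b) For $\beta>\beta_t$, and in $\langle\cdot\rangle^+$, we have $\langle V_{ij}\rangle\ge4/5$. The state is the uniform mixture of $m$ Gibbs states, all with the same $G$. In the $\ell$-th of them, for neighbors $i\in A$ and $j\in B$,*

$$\langle\cos(\varphi_i-\varphi_j-2\pi\ell/m)\rangle\ge1-p^{-c}.$$

*II) The model is critical on both sides of the transition and at the transition.*

*a) For $\beta_0\le\beta<\beta_t$, and in $\langle\cdot\rangle^-$,*

$$\frac c\beta\le\eta\le\frac C\beta. \tag{2}$$

*b) For $\beta>\beta_t$, and in $\langle\cdot\rangle^+$,*

$$\frac c{p\beta}\le\eta\le\frac C{p\beta}+Ce^{-\theta\beta K}. \tag{3}$$

Thus $m+1$ critical states coexist at $\beta_t$. For $m=2$ they are the ferromagnetic, antiferromagnetic and bond-disordered states of [1]. The last has exponent of order $1/\log p$. The others have exponent at most $p^{-c}$, and of order exactly $1/(p\log p)$ if $K>8J/\theta$.

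Dobrushin's criterion gives exponential decay for $\beta\le c$, uniformly in $p$. Algebraic decay therefore sets in at a temperature of order one, far *above* the first order transition. At low temperature, (3) also supplies a lower bound on $G$ whose exponent has the same order as that of the upper bound in [1].

The main difficulty is the lower bound on $G$ in $\langle\cdot\rangle^+$. Lowering the couplings in order to compare with a simpler model would destroy this phase. We instead condition on auxiliary bond variables and send an electrical current around the defects of the resulting network. Section II introduces these variables and Section III contains the proof.

## II. Loose and tight bonds. Restricted ensembles

Write $b=2\beta J$, $k=\beta K$ and $N=L^2$. Angles are integrated with normalized Haar measure. The constants $c,C$ may change from line to line, but do not depend on $p$, $\beta$, $L$ or $x$. The Villain weight of resistance $r$ is

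$$
v_r(t)=\sum_{n\in\mathbb Z}e^{-rn^2/2}e^{int}=\sqrt{2\pi/r}\,\sum_{n\in\mathbb Z}e^{-(t+2\pi n)^2/2r}.
$$

For positive, even, continuous weights, write $w\succeq w'$ if the kernel $w(\alpha-\gamma)w'(\alpha+\gamma)$ is positive semidefinite in $(\alpha,\gamma)$. This relation is preserved by taking products on both sides and by the substitution $t\mapsto mt$. Also $w\succeq1$ whenever $\hat w\ge0$.

**Lemma 1.**

*(i) On a finite graph, replacing each edge weight $w$ by some $w'$ with $w\succeq w'$ does not increase $\langle\cos(\varphi_0-\varphi_x)\rangle$.*

*(ii) $v_s\succeq v_r$ for $s\le r$.*

*(iii) $e^{k\cos t}\succeq v_r$ if $k$ is large and $10/k\le r\le20/k$.*

*Proof.* Part (i) is Ginibre's duplication argument. Write the spins of the two models as $\alpha-\gamma$ and $\alpha+\gamma$. The difference of the two observables is $2\sin(\alpha_0-\alpha_x)\sin(\gamma_0-\gamma_x)$. It is integrated against a product of positive semidefinite kernels, so the integral is nonnegative.

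In the Fourier basis, the kernel has the matrix $\hat w(\frac{j+l}2)\hat w'(\frac{j-l}2)$, for $j\equiv l \pmod 2$. For the pair $v_s,v_r$ this is

$$
Q^s_{jl}=e^{-s(j+l)^2/8-r(j-l)^2/8}=e^{-sj^2/4}\,e^{-(r-s)(j-l)^2/8}\,e^{-sl^2/4}.
$$

On each parity class the middle factor is a Toeplitz matrix with symbol $v_{r-s}$, or a constant matrix if $s=r$. This proves (ii).

For (iii), we may split off a factor $e^{k'\cos t}\succeq1$ and assume $r=10/k$. Hartman and Watson [9] proved that $e^{k\cos t}/I_0(k)=\int v_s(t)\,\mu(ds)$ for a probability measure $\mu$ on $(0,\infty)$. This representation is also used in [7,10].

The minimum of $v_s$ increases with $s$, and is at least $e^{-\pi^2/2s}$ for $s\le2\pi$. Evaluating the mixture at $t=\pi$ gives

$$
\mu[s,\infty)\le C\sqrt k\,e^{-2k+\pi^2/2s}\qquad(s\le2\pi).
$$

In particular $\mu(0,r/2]\ge1/2$ for large $k$.

Let $\Delta$ be the diagonal matrix with entries $e^{-rj^2/4}$. For $s\le r/2$, the Toeplitz form gives $Q^s\ge e^{-\pi^2k/10}\Delta$. For $s>r$ we have $0\le Q^s_{jl}\le e^{-r(j^2+l^2)/4}$, so the Cauchy–Schwarz inequality gives $Q^s\ge-C\sqrt k\,\Delta$. The remaining $Q^s$ are nonnegative. Hence

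$$
\int Q^s\,\mu(ds)\ge\Big(\tfrac12e^{-\pi^2k/10}-Ck\,e^{-2k+\pi^2k/20}\Big)\Delta .
$$

This is nonnegative for large $k$, because $3\pi^2/20<2$. ∎

**Lemma 2.** *There are absolute constants $c_0,C_0>0$ such that, with $r'=C_0/p$ and $g=c_0p^{-1/2}v_{r'}$, we have $g\le1/2$ and $h=e^V-g$ has nonnegative Fourier coefficients. Moreover $g\ge c$ wherever $V\ge9/10$.*

*Proof.* For $|j|\le pn/2$, the $j$-th coefficient of $V^n$ is

$$4^{-pn}\binom{2pn}{pn+j}\ge c(pn)^{-1/2}e^{-Cj^2/(pn)}.$$

Keep only the term $n=\max(1,\lceil2|j|/p\rceil)$ of $e^V=\sum V^n/n!$. Since $n!\sqrt n\le e^{16j^2/p}$, we get $\widehat{e^V}(j)\ge cp^{-1/2}e^{-Cj^2/p}$ for all $j$.

Take $C_0$ large and then $c_0$ small, using $v_{r'}\le C\sqrt p$. Finally, $V(t)\le e^{-pt^2/4}$ on $[-\pi,\pi]$. So $V\ge9/10$ forces $|t|\le p^{-1/2}$, and there $g\ge c$. ∎

**Bond variables.** Let $\nu=\lfloor b\rfloor$, so that $e^{bV}=e^{(b-\nu)V}(g+h)^\nu$. Given the spins, attach two variables to every bond, all independently.

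- The bond receives a binomial number of *marks*, with parameters $\nu$ and $ge^{-V}$.
- The bond is *open* with probability $1-e^{-bV}$, and *closed* otherwise.

Choose $c_1>0$ such that $ge^{-V}\ge2c_1$ wherever $V\ge9/10$, and put $M=\lceil c_1\nu\rceil$. A bond is *strong* if it has at least $M$ marks. It is *tight* if it is open, strong and has $V_{ij}\ge9/10$. An open bond that is not tight is *slack*.

Convexity and Chernoff's bound give the following bounds on the Boltzmann weight of a bond in each restricted ensemble:

$$
w_{\rm closed}=1,\qquad w_{\rm open}=e^{bV}-1\le e^bV,\qquad w_{\rm slack}\le Ce^{b-cb}V. \tag{4}
$$

If we condition only on the numbers of marks, a bond with $j$ marks has weight proportional to $g^jh^{\nu-j}e^{(b-\nu)V}$. This weight is always $\succeq1$, and it is $\succeq v_{r'}^M$ if the bond is strong.

**Plaquettes and contours.** A plaquette is *loose* if its four bonds are closed. It is *tight* if its four bonds are tight and the angle across each diagonal is at most $\pi/m$. All other plaquettes are *bad*.

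On a tight bond with $i\in A$, the angle $\varphi_i-\varphi_j$ is within $p^{-1/2}/m$ of some $2\pi\ell/m$. We call $\ell\in\mathbb Z_m$ its *color*. The condition on the diagonals forces the four bonds of a tight plaquette to have the same color.

A *contour* $\gamma$ is a connected component of the union of the bad plaquettes, taken as closed squares. Its number of plaquettes is $|\gamma|$. For $|\gamma|\le L^{1/4}$, let $\bar\gamma$ be $\gamma$ with its holes filled. It has at most $|\gamma|^2$ plaquettes.

Suppose all contours are this small. Then the maximal sets $\bar\gamma$ are called *droplets*, and the plaquettes outside them form the *sea*. Distinct droplets have no common site. The sea is connected through shared bonds, so it is either entirely loose or entirely tight with one color. We write $d_y$ for the size $|\gamma|$ of the contour whose droplet contains the site $y$, and put $d_y=0$ if there is none.

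## III. The proof

### Proof of I

**Bad plaquettes.** We follow the method of [4,12]. All interactions lie within plaquettes, so the joint law of the spins and bond variables is reflection positive in lines of sites.

For a plaquette event, let $\mathfrak z$ be the $N$-th root of the probability that its reflected copies occur on all plaquettes. The chessboard estimate [11] bounds the probability of such events on distinct plaquettes by the product of their $\mathfrak z$'s. We estimate $\mathfrak z$ afresh, because the disordered trial configurations in [1] leave out the diagonal energy.

Normalize the diagonal weights to $e^{k(\cos t-1)}\le1$, and put $u=e^{2b}/\sqrt p$. Restrict all spins to $|\varphi_i|\le(1+\beta)^{-1/2}$, or to $|\varphi_i|\le(p(1+\beta))^{-1/2}$. These two choices give

$$Z^{1/N}\ge c(1+\beta)^{-1/2}\max(1,u).$$

Now prescribe which sides of a plaquette are open. After reflections, the open bonds form complete lines. Suppose there are $\rho N$ open bonds, covering $\sigma N$ sites. They have at most $L$ components, so a spanning forest has at least $\sigma N-L$ bonds. Integrate along this forest, using (4) and $\int V\le p^{-1/2}$. For large $L$ we obtain

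$$
\mathfrak z\le C\sqrt{1+\beta}\;p^{-(\sigma-\rho/2)/2}\,\frac{u^{\rho/2}}{\max(1,u)}. \tag{5}
$$

The possible values are:

| Open sides | $\rho$ | $\sigma$ |
|---|---|---|
| none | $0$ | $0$ |
| one | $1/2$ | $1/2$ |
| two, opposite | $1$ | $1$ |
| two, adjacent | $1$ | $3/4$ |
| three | $3/2$ | $1$ |
| four | $2$ | $1$ |

In the four mixed cases, $\sigma-\rho/2\ge1/4$ and $\rho\le3/2$. So (5) is at most $Cp^{-1/8}\sqrt{\log p}$, uniformly in $\beta$.

A bad plaquette with four open sides has a slack side, or a diagonal angle larger than $\pi/m$. Either event adds a factor $Ce^{-c\beta}$ to (5). This gives $\mathfrak z\le Ce^{-c\beta}\min(1,u)\le Cp^{-c}$.

Summing over these finitely many events, we find $\epsilon=p^{-c}$ such that, for all $\beta$, any $n$ given plaquettes are all bad with probability at most $\epsilon^n$.

**The sea.** Let $X\ge0$ be a function of connected sets of plaquettes. Expanding the product of the factors $1+(e^{X(\gamma)}-1)$ gives

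$$
E\exp\sum_{\text{contours}}X(\gamma)\le\exp\sum_{\text{connected }\gamma}\big(e^{X(\gamma)}-1\big)\epsilon^{|\gamma|}. \tag{6}
$$

At most $C^n$ connected sets of size $n$ contain a given plaquette. Let $\mathcal S$ be the event that all contours have $|\gamma|\le L^{1/4}$ and that $\sum|\gamma|^2\le C\epsilon N$. A union bound, and (6) with $X=|\gamma|^2L^{-1/2}\mathbf 1\{|\gamma|\le L^{1/4}\}$, show that $P(\mathcal S)\to1$. The same counting gives

$$P(\mathcal S,\ d_y=n)\le(C\epsilon)^n\qquad(n\ge1). \tag{7}$$

**The transition.** Closed bonds contribute $\langle V_{ij}e^{-bV_{ij}}\rangle\le1/b$ to $\langle V_{ij}\rangle$.

By (5), a plaquette is loose with probability $1-o(1)$ when $u=1/\log p$. It is tight with probability $1-o(1)$ when $u=\log p$. Here $o(1)$ refers to $p\to\infty$. Therefore

$$\beta_t=\inf\{\beta:\langle V_{ij}\rangle_\beta>1/2\}$$

satisfies $|4J\beta_t-\frac12\log p|\le\log\log p$.

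Let $\bar V$ be the average of $V_{ij}$ over the torus. Take $\beta<\beta'<\beta_t$ and $b'=2\beta'J$. Ginibre's inequality gives

$$
E_\beta\,e^{2N(b'-b)\bar V}=\frac{Z(b',k)}{Z(b,k)}\le e^{2N(b'-b)E_{\beta'}\bar V}.
$$

Hence $P_\beta(\bar V\ge0.6)\to0$. On $\mathcal S$, a tight sea implies $\bar V\ge0.9(1-C\epsilon)$. So **for $\beta<\beta_t$ the sea is loose with probability tending to one**.

For $\beta>\beta_t$, the same argument with $\beta'\in(\beta_t,\beta)$ gives $P_\beta(\bar V\le0.4)\to0$. If $\bar V>0.4$, then at least a quarter of the bonds have $V_{ij}\ge0.2$. Given the spins, each of these is open independently with probability at least $1-e^{-b/5}>3/4$. So more than an eighth of all bonds are open with probability tending to one, which is incompatible with a loose sea on $\mathcal S$. Thus **for $\beta>\beta_t$ the sea is tight with probability tending to one**.

We obtain $\langle V_{ij}\rangle\le C\epsilon+1/b$ below $\beta_t$, and $\langle V_{ij}\rangle\ge0.9(1-C\epsilon)$ above it. Together with monotonicity, this proves the bounds on $\langle V_{ij}\rangle$ in I.a and I.b. The diagonal energy is monotone too, so the energy per site jumps by at least $3J$.

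**The ordered states.** For $\beta>\beta_t$, condition on the event that more than half of the bonds have angle within $\pi/2m$ of $2\pi\ell/m$. With probability tending to one, this fraction is either above $0.9$ or below $0.1$. The event is therefore asymptotically unaffected by changing finitely many spins, and subsequential limits of the conditioned measures are Gibbs states.

Rotating $B$ by $2\pi/m$ permutes these $m$ states and preserves $G$. The bound in I.b follows from (7), since a bond outside the droplets has the color of the sea. Taking a further limit $\beta\downarrow\beta_t$ completes the proof of I. ∎

### Proof of II: the lower bound on $G$

The diagonals make $A$ a square lattice. Let $G^r_\Lambda$ be the correlation of the Villain model with weight $v_r$ in a box $\Lambda\subset A$ with free boundary conditions.

Park and Wu [6, Theorem 1.1] prove that, for small $r$, its infinite volume limit is asymptotic to a positive constant times $|x|^{-1/(2\pi\beta_{\rm eff})}$, where $\beta_{\rm eff}=1/r+O(e^{-c_2/r})$ and $c_2>0$ is absolute. In particular,

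$$
-\log\lim_{\Lambda\uparrow A}G^r_\Lambda(x)\le\Big(\frac r{2\pi}+Ce^{-c_2/r}\Big)\log|x|+C_r. \tag{8}
$$

Take $r\in[10/k,20/k]$. By Lemma 1, $G\ge G^r_\Lambda$ for all $\beta\ge\beta_0$. This gives $\eta\le C/\beta$, which is the upper bound in (2). For the rest of this subsection, $\beta>\beta_t$.

**A Gaussian network.** Each plaquette has one diagonal in $A$ and two corners in $B$. To a site of $B$ with even first coordinate assign its northeast and southwest plaquettes. To the other sites of $B$ assign their northwest and southeast plaquettes.

Every plaquette is assigned exactly once. Its $A$-diagonal and its two bonds at the assigned corner form a triangle, and these triangles have no common edges. Call a triangle *complete* if both its bonds are strong.

Condition on the marks and apply Lemma 1. The correlation does not increase if we use:

- $v_r$ on each $A$-diagonal;
- $v_{r'}(mt)^M$ on the two bonds of each complete triangle;
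- the weight $1$ everywhere else.

Regard $v_{r'}(mt)^M$ as $M$ parallel edges and expand all weights in Fourier series. Let $\mathcal L$ be the lattice of divergence-free currents that are integer on diagonals and belong to $m\mathbb Z$ on the other edges. Let $\|n\|^2=\sum r_en_e^2$, with $r_e=r$ on diagonals and $r_e=r'/m^2$ on the other edges. Define

$$
F_{\mathcal L}(a)=-\log\frac{\sum_{n\in\mathcal L}e^{-\|n+a\|^2/2}}{\sum_{n\in\mathcal L}e^{-\|n\|^2/2}}
$$

for every real current $a$. Poisson summation shows that $F_{\mathcal L}\ge0$. If $a_*$ is the unit current along a path of diagonals from $0$ to $x$ in $\Lambda$, then on the torus

$$G(x)\ge E\,e^{-F_{\mathcal L}(a_*)}. \tag{9}$$

We use two inequalities of Regev and Stephens-Davidowitz [13], which were applied to Villain models in [10]:

$$F_{\mathcal L}(a+a')+F_{\mathcal L}(a-a')\le2F_{\mathcal L}(a)+2F_{\mathcal L}(a'), \tag{10}$$

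$$F_{\mathcal L}\le F_{\mathcal L'}\quad\text{if }\mathcal L'\subset\mathcal L. \tag{11}$$

They hold for lattices of any rank. In (10), a component orthogonal to $\mathcal L$ only adds a quadratic form. For (11), apply the consequence $e^{-F(a+a')}+e^{-F(a-a')}\ge2e^{-F(a)-F(a')}$ of (10) to $\mathcal L'$, and sum over $a'\in\mathcal L/\mathcal L'$.

Iterating $F(2a)\le4F(a)$ gives one more tool:

$$
\text{if }e^{-F(sa)}=E\cos(s\xi)\text{ for all real }s,\text{ then }F(sa)\le\tfrac12s^2E\xi^2. \tag{12}
$$

**Three estimates.** Put $\theta'=\min(c_2,\pi^2/2m^2)$ and $\delta=r'/M+e^{-\theta'/r}$. We write $|\cdot|$ for the unweighted $\ell^2$ norm.

*1. Currents on diagonals.* In a complete triangle, pair the $M$ edges of one bond with the $M$ edges of the other. Consider the lattice of circulations generated by these $M$ two-step paths, closed up through the diagonal. For a current $s$ on the diagonal, $e^{-F}=E\cos(s\xi)$, where $\xi$ has density proportional to

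$$e^{-\xi^2/2r}\,v_{2r'}(m\xi)^M.$$

For small $r'$ and $|t|\le\pi$, the second formula for the Villain weight gives

$$e^{-t^2/4r'}\le v_{2r'}(t)/v_{2r'}(0)\le e^{-t^2/8r'}.$$

Since $r'/M\le r$, the cell $|\xi|\le\pi/m$ contributes at most $Cr'/M$ to $E\xi^2$. All other cells together contribute at most $Ce^{-\pi^2/(2m^2r)}$. By (12), $F\le C\delta s^2$.

For an incomplete triangle we use the zero lattice, for which $F=rs^2/2$. The triangles have no common edges, so (11) gives, for every current $a$ supported on $A$-diagonals,

$$
F_{\mathcal L}(a)\le C\delta|a|^2+\frac r2\sum_{e\ \rm incomplete}a_e^2. \tag{13}
$$

*2. Circulations.* The faces of the lattice $A$ are the sites of $B$. For a real function $\tau$ on $B$, let $\partial\tau$ be the sum of the unit circulations around the faces, with coefficients $\tau$.

For the lattice generated by one face, Poisson summation gives $e^{-F}=E\cos(2\pi ns)$, where $n\in\mathbb Z$ has weights $e^{-\pi^2n^2/2r}$. So $F\le C\delta s^2$. Faces whose first coordinates have the same parity share no edge. Splitting $\tau$ by this parity and using (10) and (11), we get

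$$F_{\mathcal L}(\partial\tau)\le C\delta|\tau|^2. \tag{14}$$

*3. Vortices.* Let $\iota$ be the unit electrical current from $0$ to $x$ in $\Lambda$, extended by zero. Then $|\iota_e|\le1$, and $|\iota|^2\to\pi^{-1}\log|x|+O(1)$ as $\Lambda\uparrow A$.

The current $\iota$ is orthogonal to all divergence-free currents in $\Lambda$. Applying (11) to the integer currents in $\Lambda$ gives

$$
F_{\mathcal L}(a_*-\iota)\le-\log G^r_\Lambda(x)-\frac r2|\iota|^2 . \tag{15}
$$

By (8), the terms $\frac r{2\pi}\log|x|$ cancel. The right side therefore has limit at most $C\delta\log|x|+C_r$. This cancellation removes the spin wave contribution of the weak diagonal couplings.

**Avoiding the droplets.** Let $\mathcal T$ be the event that $\mathcal S$ holds and the sea is tight. On $\mathcal T$, every incomplete triangle lies in a droplet.

Consider a droplet $D$ that contains neither $0$ nor $x$. It has no holes, so $\iota$ has zero flux through each closed path of $B$-diagonals in $D$. Hence there is a function $\tau$ on the $B$-sites of $D$ such that $\partial\tau=\iota$ on the $A$-diagonals of $D$, with values bounded by $\sum_{e\subset D}|\iota_e|$.

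Do this for every such droplet, and put $\tau=0$ elsewhere. If $d_e$ is the contour size of the droplet containing the diagonal $e$, then Cauchy–Schwarz and (7) give

$$
|\tau|^2\le4\sum_ed_e^4\iota_e^2,\qquad E\big[\mathbf 1_{\mathcal T}|\tau|^2\big]\le C|\iota|^2.
$$

The current $\iota'=\iota-\partial\tau$ vanishes on the diagonals of incomplete triangles, except in the droplets of $0$ and $x$. There it equals $\iota$, so the last term of (13) is at most $r(d_0^2+d_x^2)$. Also $|\iota'|^2\le2|\iota|^2+C|\tau|^2$.

Now write

$$a_*=\iota'+\partial\tau+(a_*-\iota),$$

and apply (10), followed by (13), (14) and (15). By (9) and Jensen's inequality,

$$G(x)\ge P(\mathcal T)\exp\big(-E[F_{\mathcal L}(a_*)\mid\mathcal T]\big).$$

Let $L\to\infty$, so that $P(\mathcal T)\to1$, and then let $\Lambda\uparrow A$. The result is

$$-\log G(x)\le C\delta\log|x|+C_r. \tag{16}$$

Since $r'/M\le C/(p\beta)$ and $r\le20/k$, this is the upper bound in (3), with $\theta=\theta'/20$. As $\beta\downarrow\beta_t$ we can keep $r$ fixed, so (16) also holds in $\langle\cdot\rangle^+$.

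### Proof of II: the upper bound on $G$

We use the complex rotations of McBryan and Spencer [14]. For large $R=|x|$ and $0<\lambda\le1$, set

$$
\psi(y)=\lambda\log_+\frac{R/2}{\max(|y|,\sqrt R)},\qquad \chi(y)=\frac{\mathbf 1\{\sqrt R/2\le|y|\le R\}}{|y|}.
$$

Then $\psi(0)-\psi(x)\ge\frac\lambda2\log R-1$, $|\nabla\psi|\le C\lambda\chi$ and $\sum\chi^2\le C\log R$.

**The tight phase.** Positivity of the Fourier coefficients of $V$ gives

$$\operatorname{Re}V(t+is)\le V(t)+V(is)-1,\qquad V(is)\le e^{ps^2/4}.$$

For $\lambda\le c/\sqrt p$, the shift $\varphi\mapsto\varphi+i\psi$ therefore yields

$$G(x)\le CR^{-\lambda/2+Cp\beta\lambda^2}.$$

Taking $\lambda=c/(p\beta)$ proves the lower bound in (3).

**The loose phase.** Let $\beta_0\le\beta<\beta_t$. To remove the factor $p$, we rotate each droplet rigidly, as in the treatment of singular potentials in [15].

Let $\mathcal E$ be the event that $\mathcal S$ holds, the sea is loose, and $d_y\le R^{1/8}$ for all $|y|\le R$. By (7),

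$$\limsup_{L\to\infty}P(\mathcal E^c)\le CR^2e^{-R^{1/8}}.$$

Condition on which bonds are closed, tight or slack, and on which plaquettes are bad. On $\mathcal E$, every open bond lies in a droplet. Apart from the analytic diagonal weights, the conditional density is thus invariant under rotating any one droplet.

Define $\tilde\psi$ on each droplet to be the value of $\psi$ at one of its sites, and put $\tilde\psi=\psi$ elsewhere. For large $R$,

$$\tilde\psi(0)=\psi(0),\qquad\tilde\psi(x)=0,\qquad|\tilde\psi(y)-\psi(y)|\le C\lambda d_y\chi(y).$$

In particular $|\nabla\tilde\psi|\le1$. Shift the rotation angles of the droplets, and the angles of the remaining sites, by $i\tilde\psi$. The conditional correlation is then at most

$$
\exp\Big(-\psi(0)+k\sum_{\rm diagonals}(\cosh\nabla\tilde\psi-1)\Big)
\le CR^{-\lambda/2+Ck\lambda^2}\exp\sum_{\rm contours}X(\gamma),
$$

where

$$X(\gamma)=Ck\lambda^2|\gamma|^2\,\mathbf 1\{|\gamma|\le R^{1/8}\}\sum_{y\in\bar\gamma}\chi(y)^2.$$

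Take $\lambda=c/k$. Then $X\le CR^{-1/2}\le1$, and

$$
\sum_\gamma X(\gamma)\epsilon^{|\gamma|}\le Ck\lambda^2\sum_y\chi(y)^2\le Ck\lambda^2\log R.
$$

By (6), and with $c$ small enough,

$$G(x)\le CR^{-\lambda/4}+CR^2e^{-R^{1/8}}.$$

This is the lower bound in (2). Both upper bounds on $G$ are uniform near $\beta_t$, so they pass to the one-sided limits. The theorem is proved. ∎

## IV. Conclusion

In the model (1), latent heat and criticality occur at the same temperature. The first order transition separates two Kosterlitz–Thouless regimes with different exponents, and the bond-disordered phase is itself critical.

The lower bound on $G$ needs only the chessboard estimate for the defects, with no independence or monotonicity of the bond variables. For this reason it applies at phase coexistence. Lemma 1(iii), which bounds XY correlations below by Villain correlations on any finite graph, may also be useful elsewhere.

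We have not shown that the exponents exist as limits, that $\langle\cdot\rangle^-$ is extremal, or that there are no further phases at $\beta_t$. For small $K/J$, the two sides of (3) do not have the same order near $\beta_t$. We expect the exponential term to be unnecessary.
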